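\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\B{\mathcal B}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\im{im}

\title{The proportion of rigid pseudo-Anosov braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in the $l$-ball of the braid group on $n$ strands with Garside's generators, the proportion of rigid pseudo-Anosov braids is $(0.5893\ldots+O(1/n))\,(0.6916\ldots)^n$, uniformly in $l\geqslant 2$, and that it converges when $n$ is fixed and $l$ tends to infinity. Among rigid braids of canonical length $l$, the proportion that fail to be pseudo-Anosov is $n^{-(1+o(1))l}$, again uniformly in $l$.
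\end{abstract}

\section{Introduction}

How often is a braid both rigid and pseudo-Anosov? Let $\B_n$ be the braid group on $n\geqslant3$ strands, generated by the simple braids, and let $P(n,l)$ be the proportion of rigid pseudo-Anosov elements in the ball of radius $l$. Caruso \cite{Ca} proved that, for large $l$, this proportion exceeds a positive constant, which is allowed to depend on $n$.

Later work has settled the genericity of pseudo-Anosov elements in a fixed group. Caruso and Wiest \cite{CW} proved that their proportion in these balls tends to $1$ exponentially fast. Cumplido \cite{Cu} obtained a positive proportion, and Choi \cite{Ch} a proportion tending to $1$, for every finite generating set of $\B_n$. For mapping class groups, Ding and Yang \cite{DY} proved exponential convergence for every finite generating set. None of these results identifies Caruso's constant or controls the dependence on $n$, and we know of no earlier work that does.

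We determine $P(n,l)$ in both variables. Let $j_0$ be the first positive zero of the Bessel function $J_0$, and put
\[\kappa=\frac4{j_0^2}=0.6916\ldots,\qquad \gamma=\frac{2}{j_0J_1(j_0)}=1.6019\ldots\]
Throughout the paper, $c$ and $C$ denote positive absolute constants, which may change from line to line. Constants implied by $O(\cdot)$ are absolute too, unless $n$ is said to be fixed.

\begin{theoA}
\begin{enumerate}[\rm (i)]
\item As $n\to\infty$, uniformly in $l\geqslant2$,
\[P(n,l)=\frac\gamma e\,\kappa^n\Bigl(1+O\Bigl(\frac1n\Bigr)\Bigr),\qquad\text{while}\qquad P(n,1)=\frac\gamma{\sqrt e}\,\kappa^n\Bigl(1+O\Bigl(\frac{\log^3n}n\Bigr)\Bigr).\]
\item For fixed $n$, the sequence $P(n,l)$ converges exponentially fast to a positive limit, given by formula \eqref{eq:limit}.
\item For all $n\geqslant3$ and all $l\geqslant 2$, we have $c\,\kappa^n\leqslant P(n,l)\leqslant C\kappa^n$.
\end{enumerate}
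\end{theoA}

So Caruso's constant has to depend on $n$, and her bound holds from $l=2$ on. Theorem~A rests on the following uniform genericity statement.

\begin{theoB}
Let $n\geqslant 3$, $l\geqslant1$ and $p\in\Z$. Among the rigid $n$-braids of infimum $p$ and canonical length $l$, the proportion that are not pseudo-Anosov is at most $(C\log^3n/n)^l$. If $p$ is even, it is at least $(c/n)^l$.
\end{theoB}

The power of $n$ is therefore optimal; we do not determine the best power of $\log n$.

The proof has three parts. First we count rigid braids, using symmetric functions. The transition matrix involved was studied by Dehornoy \cite{De}, and its relation to symmetric functions and to $J_0$ was noticed by Hivert, Novelli and Thibon \cite{HNT}; the number $\kappa$ goes back to Carlitz, Scoville and Vaughan \cite{CSV}. Next we prove that the strands of a random rigid braid are well spread out. Finally we deduce from a theorem of Gonz\'alez-Meneses and Wiest \cite{GMW} that the strands of a reducible rigid braid are not. The last part replaces the method of \cite{Ca}, which waits for two particular words to occur in the normal form and so requires $l$ to be very large compared with $n$.

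One may also change the model. For random walks, see Maher \cite{Ma} and Sisto \cite{Si}. For other generating sets, we show in Section~\ref{sec:other} that the proportion of rigid pseudo-Anosov braids need not converge.

\section{Definitions}

\subsection{Garside structure}

We refer to \cite{EM} for the following facts. Write $[n]=\{1,\dots,n\}$. We identify a simple braid $x$ with the permutation of $[n]$ that sends the initial position of each strand to its final position. Its starting and finishing sets are
\[S(x)=\{i: x(i)>x(i+1)\},\qquad F(x)=S(x^{-1}),\]
where $x^{-1}$ is the inverse permutation. A pair $(x,y)$ is \emph{left-weighted} if $S(y)\subset F(x)$. The letter $\tau$ denotes conjugation by the half twist $\Delta$, and also the reflection $i\mapsto n+1-i$ of $[n]$.

Every braid can be written uniquely as $\beta=x_1\cdots x_r\Delta^p$, where the $x_t$ are simple, different from $1$ and $\Delta$, and consecutive pairs are left-weighted. This is the left normal form, with the power of $\Delta$ moved to the right. Here $p$ is the \emph{infimum}, $r$ the \emph{canonical length}, and $p+r$ the \emph{supremum}. By \cite[Lemma 3.1]{CM}, $\beta$ lies in the ball of radius $l$ if and only if
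\begin{equation}\label{eq:ball}
r\leqslant l\quad\text{and}\quad -l\leqslant p\leqslant l-r.
\end{equation}

\begin{defi}[rigidity]
The braid $\beta$ is \emph{rigid} if $r\geqslant1$ and $(x_r,\tau^p(x_1))$ is left-weighted.
\end{defi}

Given $l\geqslant 1$ and $p$, we extend any tuple $(x_1,\dots,x_l)$ of simple braids to all $t\in\Z$ by $x_{t+l}=\tau^p(x_t)$. The copy of $[n]$ between $x_t$ and $x_{t+1}$ is called \emph{level $t$}. Let $\Omega_{l,p}$ be the set of tuples for which every pair $(x_t,x_{t+1})$ is left-weighted. If such a tuple contains $1$ or $\Delta$, it is constant. Apart from these two tuples, $\Omega_{l,p}$ is the set of rigid braids of infimum $p$ and canonical length $l$. For such a braid, $\beta^k=x_1\cdots x_{kl}\Delta^{kp}$ is in normal form. In particular, rigid braids are not periodic.

\subsection{Reduction curves}

Braids act on isotopy classes of curves in the punctured disk. Our curves are simple and enclose between $2$ and $n-1$ punctures. A curve is \emph{round} if it is isotopic to a circle. A \emph{reduction curve} of $\beta$ is a curve preserved by a nonzero power of $\beta$. It is \emph{essential} if it has zero intersection number with every reduction curve. We use two known results.

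\begin{theo}[{\cite[Theorem 5.16]{GMW}}]\label{theo:GMW}
A rigid reducible braid $\beta$ has an essential reduction curve $\Gamma$, preserved by some $\beta^N$ with $N\geqslant 1$, such that one of the following holds.
\begin{enumerate}[\rm (1)]
\item The curve $\Gamma$ is round.
\item The numbers $\inf\beta^N$ and $\sup\beta^N$ are even, and the strands inside $\Gamma$ do not cross each other in one of the two positive braids $\Delta^{-\inf\beta^N}\beta^N$ and $\beta^{-N}\Delta^{\sup\beta^N}$.
\end{enumerate}
\end{theo}

\begin{prop}[{\cite[Theorem 5.7]{BGN}}]\label{prop:BGN}
If a braid with normal form $x_1\cdots x_r$ sends a round curve $\Gamma$ to a round curve, then so does $x_1\cdots x_t$ for every $t\leqslant r$.
\end{prop}

\subsection{Symmetric functions}

We follow \cite[Chapter 7]{St}. Let $\Lambda_n$ be the space of symmetric functions of degree $n$, with its usual scalar product and involution $\omega$. If a partition $\mu$ has $m_j$ parts equal to $j$, put $z_\mu=\prod j^{m_j}m_j!$. The functions $p_\mu/\sqrt{z_\mu}$ form an orthonormal basis, and $\omega p_\mu=(-1)^{\sum(j-1)m_j}p_\mu$.

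For $I\subset[n-1]$, let $r_I$ be the ribbon Schur function with descent set $I$. It is unchanged when $I$ is replaced by $n-I$, and $\omega r_I=r_{[n-1]\setminus I}$. The sum $\sum_{I\subset D}r_I$ equals $h_{\alpha}$, where $\alpha$ is the composition of $n$ with partial sums $D$. Foulkes' theorem \cite[Corollary 7.23.8]{St} states that
\begin{equation}\label{eq:foulkes}
\#\{x: S(x)=I,\ F(x)=J\}=\langle r_I,r_J\rangle .
\end{equation}
The Murnaghan--Nakayama rule \cite[Section 7.17]{St} states that, for a skew shape $\theta$, the number $\langle s_\theta,p_\mu\rangle$ is a signed count of the border strip tableaux of shape $\theta$ and type $\mu$, the parts of $\mu$ being taken in any fixed order.

Finally, put $f(t)=\sum_k(-t)^k/k!^2=J_0(2\sqrt t)$. Its only zero in $|t|\leqslant3$ is the simple zero $t_0=1/\kappa$. We have $tf''+f'+f=0$ and $\gamma=-1/(t_0f'(t_0))$.

\section{Properties of the left-weighting graph}

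The \emph{left-weighting graph} has the simple braids as vertices, including $1$ and $\Delta$, and the left-weighted pairs as edges.

\subsection{Paths and loops}

Let $Y_l$ be the number of paths with $l$ vertices, with $Y_0=1$. Note that $Y_1=n!$.

\begin{prop}\label{prop:count}
The number $Z_l=\#\Omega_{l,p}$ does not depend on $p$. For large $n$ there is a real number $\lambda=\gamma e^{-1/2}\kappa^n n!\,(1+O(1/n))$ such that, uniformly in $l$,
\[Z_l=\lambda^l\bigl(1+O(1/n)\bigr)\quad(l\geqslant1),\qquad Y_l=e^{1/2}\,n!\,\lambda^{l-1}\bigl(1+O(1/n)\bigr)\quad(l\geqslant2).\]
\end{prop}

\begin{proof}
\emph{Step 1: a transfer operator.} Define $T$ on $\Lambda_n$ by $Tg=\sum_{I\subset J}\langle r_I,g\rangle r_J$. Sorting tuples by their starting and finishing sets, and using \eqref{eq:foulkes} and $\sum_I r_I=p_1^n$, we get
\[Z_l=\tr T^l,\qquad Y_l=\langle p_1^n,T^{l-1}p_1^n\rangle .\]
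The first formula holds for both parities of $p$, since $r_I=r_{n-I}$.

View $K=T\omega$ as an element of $\Lambda_n\otimes\Lambda_n$. It is the sum of $r_I\otimes r_J$ over the pairs with $I\cup J=[n-1]$. By inclusion--exclusion, $K=\sum_\alpha(-1)^{n-\ell(\alpha)}h_\alpha\otimes h_\alpha$, where $\alpha$ runs over the compositions of $n$ and $\ell(\alpha)$ is the number of parts. Hence $K$ is the coefficient of $t^n$ in $1/E$, where
\[E=\sum_{k\geqslant0}(-t)^k\,h_k\otimes h_k .\]

\emph{Step 2: an estimate for $K$.} In the first tensor factor, substitute $p_1=1$, $p_j=jy_j$ for $2\leqslant j\leqslant n$, and $p_j=0$ for $j>n$. Thus $\sum h_kz^k=\exp(z+\sum y_jz^j)$. Do the same in the second factor with variables $y'_j$. Put $\|y\|=\sum2^j|y_j|$ and $\delta=\|y\|+\|y'\|$.

If $\delta\leqslant1$, Cauchy's estimate on $|z|=2$ gives $|h_k|\leqslant e^32^{-k}$. So $E$ is holomorphic and bounded by an absolute constant for $|t|\leqslant3$ and $\delta\leqslant1$. At $y=y'=0$ it equals $f$. The Schwarz lemma, applied on complex lines through the origin, gives $E=f+O(\delta)$.

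By Rouch\'e's theorem there is an absolute $\delta_0>0$ such that, for $\delta\leqslant\delta_0$, the function $E$ is bounded away from $0$ on $|t|=2$ and has exactly one zero $t_*$ inside this circle. This zero is holomorphic and symmetric in $(y,y')$. Therefore
\[\log(t_0/t_*)=L(y)+L(y')+O(\delta^2),\qquad L(y)=\sum L_jy_j,\]
with real coefficients $L_j=O(2^j)$. At the origin $\partial E/\partial y_2=t^2f''(t)$, and $t_0f''(t_0)=-f'(t_0)$. Thus $\partial t_*/\partial y_2=t_0$, that is, $L_2=-1$.

The residue theorem gives $K=-t_*^{-n-1}/\partial_tE(t_*)+O(2^{-n})$. Since $2\kappa>1$, we obtain
\begin{equation}\label{eq:K}
\Bigl|\frac{K(y,y')}{\gamma\kappa^n}-e^{nL(y)+nL(y')}\Bigr|\leqslant C\Bigl(\delta+n\delta^2+\frac1n\Bigr)e^{Cn\delta}\leqslant\frac {C'}n\,e^{C'n\delta}\qquad(\delta\leqslant\delta_0),
\end{equation}
with $C'$ absolute.

\emph{Step 3: $T$ is nearly of rank one.} Let $\mu$ be a partition of $n$ with multiplicities $m_j$; products below are over $j\geqslant2$. The monomial $\prod y_j^{m_j}$ corresponds to $p_1^{m_1}\prod(p_j/j)^{m_j}$. The norm of this function is $\sqrt{n!}\,\nu_\mu$, where $\nu_\mu^2=(m_1!/n!)\prod m_j!\,j^{-m_j}$. For a large absolute constant $C$, put
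\[\xi_\mu=\nu_\mu\prod\frac{(nL_j)^{m_j}}{m_j!},\qquad w_\mu=\nu_\mu\prod\frac{(C2^jn)^{m_j}}{m_j!}\geqslant|\xi_\mu| .\]
Apply Cauchy's estimate to \eqref{eq:K} on the torus $|y_j|=\delta_0m_j/(2^jn)$, where $\|y\|\leqslant\delta_0/2$, and similarly in $y'$. Using $m^m\geqslant m!$, we find that in the orthonormal basis
\[\widetilde T:=\frac{T}{\gamma\kappa^nn!}=T_0+R,\qquad T_0g=\langle\omega\xi,g\rangle\xi,\qquad |R_{\mu\mu'}|\leqslant\frac Cn\,w_\mu w_{\mu'} .\]
We have the elementary inequality
\begin{equation}\label{eq:fact}
(n-s)!/n!\leqslant(e/n)^s\qquad(0\leqslant s\leqslant n).
\end{equation}
It gives $w_\mu^2\leqslant\prod\bigl(C(4e)^jn^{2-j}\bigr)^{m_j}/m_j!$. So, for large $n$, we have $\sum w_\mu^2=O(1)$, and the partitions with a part at least $3$ contribute $O(1/n)$ to this sum. Hence $\xi$ is bounded, and both the trace and the Hilbert--Schmidt norm of $R$ are $O(1/n)$. The nonzero eigenvalue of $T_0$ is
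\[\theta=\langle\omega\xi,\xi\rangle=\sum_{m\leqslant n/2}\frac{(-1)^m}{2^mm!}\cdot\frac{n^{2m}(n-2m)!}{n!}+O(1/n)=e^{-1/2}+O(1/n),\]
because $0\leqslant n^s(n-s)!/n!-1\leqslant s^2e^s/n$.

\emph{Step 4: powers.} The resolvent $z^{-1}+T_0/(z(z-\theta))$ of $T_0$ is bounded on the circle $|z-\theta|=1/4$. For large $n$, the Neumann series shows that the spectral projector $\Pi$ of $\widetilde T$ for this circle is $T_0/\theta+O(1/n)$ in Hilbert--Schmidt norm. So $\Pi$ has rank one, and the corresponding eigenvalue $\theta'=\tr(\widetilde T\Pi)=\theta+O(1/n)$ is real. The operator $T_1=\widetilde T-\theta'\Pi$ has Hilbert--Schmidt norm $O(1/n)$, and $\widetilde T^k=\theta'^k\Pi+T_1^k$ for $k\geqslant1$.

Put $\lambda=\gamma\kappa^nn!\,\theta'$. The estimate for $Z_l$ follows if $l\geqslant2$, and for $l=1$ it follows from the bound on $\tr R$. The coordinate of $\xi$ on the unit vector $g=p_1^n/\sqrt{n!}$ is $1$. Thus $\langle g,\Pi g\rangle=e^{1/2}+O(1/n)$, which gives the estimate for $Y_l$.
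\end{proof}

\subsection{Two lemmas on random permutations}

The first lemma says that the descents of a permutation and those of its inverse are almost independent. For a finite set $U\subset\Z$, let $U^\circ=\{i:i,i+1\in U\}$. The \emph{descent set} of a total order on $U$ is the set of $i\in U^\circ$ that come after $i+1$ in that order. An injection $w:U\to\Z$ induces such an order, and we write $D(w)$ for its descent set. Let $\pi_I(U)$ be the probability that a uniformly random order on $U$ has descent set $I\cap U^\circ$.

A \emph{bundle} is an increasing bijection between two intervals of integers with at least two elements. A \emph{system} $B$ is a set of bundles, possibly empty, with disjoint domains and disjoint images. We regard it as a partial bijection, defined on $|B|$ points.

\begin{lem}\label{lem:dec}
Let $w:U\to V$ be a uniformly random bijection, and let $I\subset U^\circ$, $J\subset V^\circ$. Then
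\[\Pr\bigl(D(w)=I,\ D(w^{-1})=J\bigr)\leqslant\sum_B\Pr(w\supset B)\,\pi_I(U\setminus\dom B)\,\pi_J(V\setminus\im B),\]
where $B$ runs over the systems from $U$ to $V$.
\end{lem}

\begin{proof}
Let $\theta$ be the disjoint union of ribbons, one for each maximal interval of $U$, whose standard tableaux are the orders on $U$ with descent set $I$. Its cells are indexed by $U$. Then $s_\theta$ is the sum of the ribbon functions of all descent sets that complete $I$ at the junctions between these intervals. Define $\eta$ from $V$ and $J$ in the same way. By \eqref{eq:foulkes}, the number of bijections in question is
\[\langle s_\theta,s_\eta\rangle=\sum_\mu\langle s_\theta,p_\mu\rangle\langle s_\eta,p_\mu\rangle/z_\mu .\]
Let $\mu_1,\dots,\mu_q$ be the parts of $\mu$ larger than $1$. In the Murnaghan--Nakayama rule, remove the border strips of these sizes first. Each of them is an interval contained in $U$. Hence
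\[|\langle s_\theta,p_\mu\rangle|\leqslant\sum m_1!\,\pi_I\bigl(U\setminus(X_1\cup\dots\cup X_q)\bigr),\]
summed over the tuples of disjoint intervals $X_i\subset U$ with $|X_i|=\mu_i$. The same holds for $\eta$. A tuple in $U$ and a tuple in $V$ define a system $B$, and each system of type $\mu$ is obtained $\prod_{j\geqslant2}m_j!$ times. It remains to use $z_\mu\geqslant m_1!\prod_{j\geqslant2}m_j!$ and $\Pr(w\supset B)=m_1!/|U|!$.
\end{proof}

Two permutations $u,v$ of $[m]$ are \emph{compatible at the gap $i$} unless $u(i)<u(i+1)$ and $v(i)>v(i+1)$. Thus $(x,y)$ is left-weighted exactly when $x^{-1}$ and $y$ are compatible at every gap. Let $q_m$ be the probability that two independent uniform permutations of $[m]$ are compatible at every gap. By \cite{CSV}, $\sum q_mt^m=1/f(t)$, so $q_m\leqslant C\kappa^m$. Cutting $[m]$ into stretches, we see that the probability of compatibility outside a given set of $s$ gaps is at most $C^{s+1}\kappa^m$.

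\begin{lem}\label{lem:hole}
Let $u,v$ be independent uniform permutations of $[m]$, and let $0\leqslant a,b\leqslant m$ be integers. Consider the event that $u,v$ are compatible outside a given set of $s$ gaps, and that no $i$ satisfies both $u(i)\leqslant a$ and $v(i)\leqslant b$. Its probability $Q$ is at most $C^{s+1}\kappa^me^{-cab/m}$. The same holds with the $a$ and $b$ largest values in place of the smallest.
\end{lem}

\begin{proof}
We use an insertion argument, of the kind familiar from pattern theorems for self-avoiding walks. Since $\lfloor a/8\rfloor\lfloor b/8\rfloor\geqslant ab/64-m/4$, we may assume that $a,b\leqslant m/8$. Put $k=\lfloor ab/(32m)\rfloor$. We may also assume that $k\geqslant1$.

Take a pair $(u,v)$ in the event, and call $i$ \emph{low} if $u(i)\leqslant a$ or $v(i)\leqslant b$. Of the $m+1$ slots before, between and after the points of $[m]$, at least $m/2$ have no low neighbour. Choose $k$ of them, which can be done in at least $(m/2k)^k$ ways, and insert a new point in each. Extend the order $u$ so that its $a+k$ smallest points are the new ones and the $a$ previously smallest. Extend $v$ likewise. There are at least $(ab)^k$ such extensions.

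Each new point is smaller than its neighbours in both orders, so the new pair is compatible at the gaps next to it. The new points are the only ones with $u\leqslant a+k$ and $v\leqslant b+k$, so the construction is injective. The set of $s$ exempted gaps may have shifted, but it has at most $\binom{s+k}k\leqslant2^{s+k}$ possible positions. Therefore
\[m!^2\,Q\,\Bigl(\frac{mab}{2k}\Bigr)^k\leqslant2^{s+k}C^{s+1}\kappa^{m+k}(m+k)!^2 .\]
As $(m+k)!/m!\leqslant(2m)^k$, we get $Q\leqslant(2C)^{s+1}\kappa^m(16mk/ab)^k\leqslant(2C)^{s+1}\kappa^m2^{-k}$.

For the last assertion, reverse the positions and both orders. This preserves compatibility.
\end{proof}

\subsection{The strands of a random loop}

\begin{defi}[box]
A \emph{box} is a triple $(A,M,A')$ of intervals of $[n]$, where $A$ and $A'$ are both initial or both final intervals. Its \emph{volume} is $|A||M||A'|/n^2$. It is \emph{empty at level $t$} if there is no $i\in M$ with $x_t^{-1}(i)\in A$ and $x_{t+1}(i)\in A'$.
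\end{defi}

Intervals are allowed to be empty. If the $x_t$ were unconstrained, the volume would be the expected number of strands through the box. The next proposition shows that the constraint of rigidity, although exponentially unlikely, does not disturb this picture much.

\begin{prop}\label{prop:key}
Let $n$ be large. For $1\leqslant t\leqslant l$, let $P_t$ be a partial bijection of $[n]$, and let $(A_t,M_t,A'_t)$ be a box of volume $V_t$. The proportion of elements of $\Omega_{l,p}$ such that, for each $t$, the factor $x_t$ extends $P_t$ and the $t$-th box is empty at level $t$, is at most
\[\prod_{t=1}^lC\,(C/n)^{|P_t|}\,e^{-cV_t}.\]
\end{prop}

\begin{proof}
Let $x_1,\dots,x_l$ be independent uniform permutations. Let $\mathcal E$ be the event that they form an element of $\Omega_{l,p}$ with the stated properties. By Proposition~\ref{prop:count}, $\Pr(\Omega_{l,p})\geqslant(c\kappa^n)^l$. So it suffices to bound $\Pr(\mathcal E)$ by $\kappa^{nl}$ times a product of the stated form. All data are extended to $t\in\Z$ by means of $\tau^p$, and level $l$ is identified with level $0$ by $\tau^p$. Products are over $1\leqslant t\leqslant l$.

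\emph{Step 1: colours.} Cut level $t$ into at most five intervals, called \emph{blocks}, at the ends of $M_t$, $A_{t+1}$ and $A'_{t-1}$. Replace $M_t$ by the largest block it contains, which divides $V_t$ by at most $3$. If $M_t=\emptyset$, we omit the box and the corresponding factors below.

The \emph{colouring} of $x_t$ labels each position at level $t-1$ by the block of its image, and each position at level $t$ by the block of its preimage. The colourings determine whether the boxes are empty. Given its colouring and the event $x_t\supset P_t$, the rest of $x_t$ consists of independent uniform bijections $U\to V$, one for each pair of blocks. We call these bijections \emph{cells}.

Let $i,i+1$ lie in one block of level $t$, outside $\im P_t\cup\dom P_{t+1}$. The comparison of $x_{t+1}(i)$ with $x_{t+1}(i+1)$ is determined by their colours if these differ, and by the descent set of a cell otherwise. The same is true for $x_t^{-1}$, with the inverse of a cell.

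\emph{Step 2: decoupling.} Condition on the colourings and apply Lemma~\ref{lem:dec} to every cell. For each $t$, the systems of the cells of $x_t$ together form a system $B_t$. Put $Q_t=P_t\cup B_t$. Call a position at level $t$ \emph{marked} if it lies in $\im Q_t\cup\dom Q_{t+1}$. There are at most $s_t=|Q_t|+|Q_{t+1}|$ marked positions.

Now sum over the descent sets of the cells and of their inverses, keeping only the conditions of left-weightedness between unmarked neighbours in a common block. At most $4|B_t|$ comparisons involve a point of $\dom B_t$ or $\im B_t$. They do not affect the factors $\pi_I$, $\pi_J$, and summing over them costs a factor of at most $16^{|B_t|}$. Averaging over the colourings and using \eqref{eq:fact}, we obtain
\begin{equation}\label{eq:dec}
\Pr(\mathcal E)\leqslant\sum_{B_1,\dots,B_l}\Pr\nolimits_Q(\mathcal E_Q)\prod_t16^{|B_t|}(e/n)^{|Q_t|},
\end{equation}
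where $\Pr_Q$ and $\mathcal E_Q$ are defined as follows.

Independently for each $t$, take the colouring of a uniform permutation extending $Q_t$. Call the strands outside $Q_t$ \emph{free}. In each cell, order the starting points of the free strands uniformly at random, and order their end points uniformly and independently. Comparing first by colour and then within cells, we get two total orders on each block of level $t$: an order $u$ on the positions outside $\im Q_t$, and an order $v$ on those outside $\dom Q_{t+1}$. (If $p$ is odd, the order $v$ at level $l$ is obtained from level $0$ by reflecting positions and reversing the order.) The event $\mathcal E_Q$ requires that $u$ and $v$ be compatible between unmarked neighbours in each block, and that no unmarked position of $M_t$ have its two colours in $A_t$ and $A'_t$.

\emph{Step 3: fixed cell sizes.} Condition on the number of free strands in every cell. Each colouring with these numbers comes from the same number of permutations, namely the product of their factorials. Hence the colours of starting points and of end points are uniform on each block and are all independent. It follows that all the orders $u$ and $v$ are uniform and independent. This holds for $l=1$ too.

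Let $a_t$ be the number of free strands of $x_t$ from $A_t$ to $M_t$, and $a'_t$ the number of free strands of $x_{t+1}$ from $M_t$ to $A'_t$. Suppose that $A_t$ and $A'_t$ are initial; the other case is symmetric. The positions of $M_t$ on these strands are the $a_t$ smallest for $u$ and the $a'_t$ smallest for $v$, respectively.

Condition further on the ranks of the marked positions. The orders induced on the unmarked positions remain uniform and independent, and $a_t,a'_t$ decrease by at most $s_t$. Apply Lemma~\ref{lem:hole} to the unmarked positions of each block, with $a=b=0$ for blocks other than $M_t$. Since $(a_t-s_t)_+(a'_t-s_t)_+\geqslant a_ta'_t-2s_t|M_t|$, we get
\begin{equation}\label{eq:cond}
\Pr\nolimits_Q(\mathcal E_Q)\leqslant\E\prod_tC^{1+s_t}\kappa^n\exp\bigl(-c\,a_ta'_t/|M_t|\bigr).
\end{equation}

\emph{Step 4: averaging.} Put $\alpha_t=|A_t||M_t|/n$ and $\alpha'_t=|A'_t||M_t|/n$. Both are at least $V_t$, and $\alpha_t\alpha'_t/|M_t|=V_t$. The variable $a_t$ is hypergeometric, with mean at least $\alpha_t-2|Q_t|$. Hoeffding's comparison with the binomial law \cite[Theorem 4]{Ho} gives $\E e^{-a_t}\leqslant\exp(-(1-e^{-1})\E a_t)$. As $1-e^{-1}>5/8$, it follows that
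\[\Pr\nolimits_Q(a_t<\alpha_t/2)\leqslant\exp(-V_t/8+2s_t),\]
and likewise for $a'_t$. In \eqref{eq:cond}, use
\[\exp\bigl(-c\,a_ta'_t/|M_t|\bigr)\leqslant e^{-cV_t/4}+\mathbf 1_{a_t<\alpha_t/2}+\mathbf 1_{a'_t<\alpha'_t/2},\]
and expand the product into $3^l$ terms. In each term, at most two indicators depend on a given permutation. By independence and the Cauchy--Schwarz inequality, the expectation of the product of the indicators is at most the product of the square roots of their expectations. Hence $\Pr_Q(\mathcal E_Q)\leqslant\prod_tC^{1+s_t}\kappa^ne^{-cV_t}$.

Insert this in \eqref{eq:dec}, noting that $\sum s_t=2\sum(|P_t|+|B_t|)$. There are at most $n^2$ bundles of each size, so
\[\sum_B(C/n)^{|B|}\leqslant\exp\Bigl(\sum_{j\geqslant2}n^2(C/n)^j\Bigr)=O(1).\]
This gives the required bound.
\end{proof}

\section{Genericity of pseudo-Anosov braids}

\subsection{Proportion of non pseudo-Anosov braids among rigid braids}

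Let $\beta=x_1\cdots x_l\Delta^p$ be rigid.

\begin{defi}[band]
A \emph{band} of width $m$ and period $k$ is a sequence $(W_t)_{t\in\Z}$ of $m$-element subsets of $[n]$ such that $W_t=x_t(W_{t-1})$, the sets $\tau^{ip}(W_{il})$ for $0\leqslant i<k$ are pairwise disjoint, and $\tau^{kp}(W_{kl})=W_0$.

A band is \emph{round} if every $W_t$ is an interval and $2\leqslant m\leqslant n-1$. A band of width $2$ is \emph{without return} if no strand lies strictly between its two strands at some level $t$ while lying to the left of both, or to the right of both, at the two levels $t\pm1$.
\end{defi}

We have $W_{t+kl}=\tau^{kp}(W_t)$ for all $t$. Knowing the bijections $W_{t-1}\to W_t$ for $1\leqslant t\leqslant kl$ prescribes exactly $km$ values of each of $x_1,\dots,x_l$.

The next lemma is in the spirit of the test for almost round curves in \cite{GMW}.

\begin{lem}\label{lem:band}
A rigid braid that is not pseudo-Anosov has a round band or a band without return.
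\end{lem}

\begin{proof}
The braid $\beta$ is reducible. Take $\Gamma$ and $N$ as in Theorem~\ref{theo:GMW}. Replacing $N$ by a multiple, we may assume that $N$ is even and $x_1\cdots x_{Nl}$ is pure. Let $W_0$ be the set of punctures inside $\Gamma$, and define the other $W_t$ by following strands. Distinct images of $\Gamma$ under powers of $\beta$ are disjoint and enclose equally many punctures, so they enclose disjoint sets. Thus $(W_t)$ is a band. In case (1) it is round, by Proposition~\ref{prop:BGN}.

In case (2), the strands inside $\Gamma$ do not cross in a positive pure braid $y$ that preserves $\Gamma$. Either $y=x_1\cdots x_{Nl}$, or
\[y=(x_1\cdots x_{Nl})^{-1}\Delta^{Nl}=(x_{Nl}^{-1}\Delta)(\Delta^{-1}x_{Nl-1}^{-1}\Delta^2)\cdots(\Delta^{1-Nl}x_1^{-1}\Delta^{Nl}).\]
In the latter product all factors are simple, and the strands are those of $x_1\cdots x_{Nl}$, read backwards and reflected at every second level. In both cases each $x_t$ preserves or reverses the order of $W_{t-1}$. Hence the pairs $\{\min W_t,\max W_t\}$ form a band of width $2$.

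Suppose that some strand makes a return for this band. It lies outside $\Gamma$. It also makes a return in the cyclic word $y$, since the levels $t\pm1$ have the same parity. Permute the factors of $y$ cyclically so as to start at the middle level of the return, and keep only the three strands concerned. We get a positive pure braid $y'\in\B_3$ whose first and third strands never cross each other. So $y'$ is a word in the letters $\sigma_1^2$ and $\sigma_2^2$. Because of the return, it begins and ends with the same letter.

On the other hand, $y'$ preserves a curve enclosing the first and third punctures and not the second. So it is conjugate to some $\sigma_1^{2i}\Delta^{2j}$, and the second strand crosses the other two equally often. In $\B_3/\langle\Delta^2\rangle=\mathrm{PSL}_2(\Z)$, the elements $\sigma_1^2$ and $\sigma_2^2$ freely generate the principal congruence subgroup of level $2$. Every parabolic element of this subgroup is conjugate in it to a power of $\sigma_1^2$, $\sigma_2^2$ or $\sigma_1^2\sigma_2^2$, according to its cusp. The image of $y'$ is parabolic and contains both letters equally often. Hence $y'$ is a cyclic permutation of a power of $\sigma_1^2\sigma_2^2$. Its first and last letters then differ, which is a contradiction.
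\end{proof}

\begin{proof}[Proof of Theorem B]
For the upper bound we may assume that $n$ is large. We use the uniform probability on $\Omega_{l,p}$, at least half of whose elements are rigid braids. Put $\varepsilon=\log^3n/n$.

\emph{Large empty boxes are rare.} Let $H_t$ be the largest volume of a box that is empty at level $t$. Then $H_{t+l}=H_t$. There are at most $Cn^4$ boxes. By Proposition~\ref{prop:key}, for a suitable absolute constant $C_0$,
\[\Pr\Bigl(\sum_{t=1}^lH_t>C_0\,l\log n\Bigr)\leqslant(Cn^4)^ln^{-cC_0l}\leqslant(C/n)^l .\]
It remains to bound the probability that $\sum_{t=1}^l H_t\leqslant C_0\,l\log n$ and that one of the bands of Lemma~\ref{lem:band} exists. From now on we use Proposition~\ref{prop:key} with boxes of volume $0$.

\emph{Round bands.} Let the width be $m$. The complement of $W_{t-1}$ contains an initial or final interval $A$ with at least $(n-m)/2$ elements, and the box $(A,W_t,[n])$ is empty at level $t$. So $H_t\geqslant\min(m,n-m)/4$ for every $t$, and therefore $\min(m,n-m)\leqslant4C_0\log n$.

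Suppose first that $m\leqslant4C_0\log n$, and let $k$ be the period. There are at most $(n\cdot m!)^{kl}$ choices for the intervals and the bijections between them. The total probability is at most
\[(n\cdot m!)^{kl}\,C^l(C/n)^{kml}\leqslant\bigl(n(Cm/n)^m\bigr)^{kl}\leqslant(C\log^2n/n)^{kl},\]
since $m\geqslant2$. Summing over $m$ and $k$ gives at most $(C\varepsilon)^l$.

Suppose next that $d=n-m\leqslant4C_0\log n$. Then $k=1$. There are $(d+1)!^{\,l}$ choices for the intervals and the bijections between their complements, and each choice prescribes $d$ values of every factor. The total probability is at most $(Cd/n)^{dl}\leqslant(C\log n/n)^l$. The sum over $d$ is at most $(C\varepsilon)^l$.

\emph{Bands without return.} Let the period be $k$, and put
\[d_t=\min W_t,\qquad g_t=\max W_t-\min W_t,\qquad d'_t=n+1-\max W_t .\]
These are positive integers with sum $n+1$. The absence of returns gives two empty boxes at level $t$, of volumes $(d_{t-1}-1)(g_t-1)(d_{t+1}-1)/n^2$ and $(d'_{t-1}-1)(g_t-1)(d'_{t+1}-1)/n^2$. Hence
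\[d_{t-1}g_td_{t+1}\leqslant n^2(H_t+3),\qquad d'_{t-1}g_td'_{t+1}\leqslant n^2(H_t+3).\]
The sequences $g_t$ and $d_td'_t$ are $kl$-periodic. Multiply all these inequalities over a period, take the square root, and apply the inequality of arithmetic and geometric means to the numbers $H_t+3$. This gives
\begin{equation}\label{eq:thin}
\prod_{t=1}^{kl}d_tg_td'_t\leqslant(Cn^2\log n)^{kl}.
\end{equation}
Moreover,
\[\sum_{d+g+d'=n+1}\frac1{dgd'}=\frac1{n+1}\sum_{d+g+d'=n+1}\Bigl(\frac1{dg}+\frac1{gd'}+\frac1{dd'}\Bigr)\leqslant\frac{C\log^2n}n .\]
So at most $(Cn^2\log n)^{kl}(C\log^2n/n)^{kl}$ sequences $(W_1,\dots,W_{kl})$ satisfy \eqref{eq:thin}. For each of them there are $2^{kl}$ choices of bijections, and each choice has probability at most $C^l(C/n)^{2kl}$. The total is at most $(C\varepsilon)^{kl}$. Summing over $k\geqslant1$ completes the proof of the upper bound.

\emph{Lower bound.} Let $p$ be even, and write $Z'_l$ for the value of $Z_l$ on $n-1$ strands. Adding a strand that crosses nothing turns each of these $Z'_l$ tuples, except $(1,\dots,1)$, into a rigid reducible $n$-braid. So the proportion is at least $Z'_l/(2Z_l)$. For large $n$ this is at least $(c/n)^l$, by Proposition~\ref{prop:count}. For the remaining values of $n$ it is at least $n!^{-l}$, which suffices.
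\end{proof}

\subsection{Proportion in the ball}

Let $N_r$ be the number of braids with a given infimum and canonical length $r$, so that $N_0=1$ and $Y_l=\sum_{r\leqslant l}(l-r+1)N_r$. Let $R_{r,p}$ be the number of rigid pseudo-Anosov braids with canonical length $r$ and infimum $p$. By \eqref{eq:ball}, the ball of radius $l$ has $\sum_{r=0}^l(2l-r+1)N_r=(l+1)Y_l-lY_{l-1}$ elements. Thus
\begin{equation}\label{eq:P}
P(n,l)=\frac{\sum_{r=1}^l\sum_{p=-l}^{l-r}R_{r,p}}{(l+1)Y_l-lY_{l-1}} .
\end{equation}

\begin{proof}[Proof of Theorem A]
(i) By Proposition~\ref{prop:count}, the denominator in \eqref{eq:P} is $(l+1)Y_l(1+O(1/n))$, and the terms with $r<l$ contribute $O(l\lambda^{l-1})$ to the numerator. By Theorem~B, each of the $l+1$ terms with $r=l$ equals $(Z_l-2)(1-\varepsilon_{l,p})$, where $0\leqslant\varepsilon_{l,p}\leqslant(C\log^3n/n)^l$. For $l\geqslant2$ this error is $O(1/n)$, so
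\[P(n,l)=\frac{Z_l}{Y_l}\bigl(1+O(1/n)\bigr)=\frac{\lambda}{e^{1/2}n!}\bigl(1+O(1/n)\bigr)=\frac\gamma e\,\kappa^n\bigl(1+O(1/n)\bigr).\]
For $l=1$ we get $P(n,1)=(\lambda/n!)(1+O(\log^3n/n))$ in the same way.

(ii) Fix $n$, and let $A$ be the adjacency matrix of the left-weighting graph with $1$ and $\Delta$ removed. We use three results of Caruso \cite[Lemmas 3.4, 3.5 and Proposition 4.5]{Ca}:
\begin{itemize}
\item the matrix $A^5$ has positive entries;
\item the paths that avoid any given path have a strictly smaller exponential growth rate than all paths;
\item there are two paths such that every rigid braid whose left normal form contains both is pseudo-Anosov.
\end{itemize}
Let $\lambda_0>1$ be the Perron--Frobenius eigenvalue of $A$, with positive left and right eigenvectors $u$ and $v$. Put
\begin{equation}\label{eq:limit}
\rho_n=\lambda_0\,\frac{\sum_xu_xv_x}{\bigl(\sum_xu_x\bigr)\bigl(\sum_xv_x\bigr)} .
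\end{equation}
For $r\geqslant1$, the number $N_r$ is the sum of the entries of $A^{r-1}$, and $Z_r-2=\tr A^r$. So there is $\lambda_1\in(1,\lambda_0)$ such that
\[N_r=\rho_n^{-1}\lambda_0^r+O(\lambda_1^r),\qquad R_{r,p}=\lambda_0^r+O(\lambda_1^r),\]
uniformly in $p$. The numerator and denominator of \eqref{eq:P} both have $2l-r+1$ terms of canonical length $r$. Hence $P(n,l)=\rho_n+O((\lambda_1/\lambda_0)^l)$. For example, $\rho_3=1/2$.

(iii) By (i), only finitely many $n$ remain to be considered. By (ii), it is then enough to find one rigid pseudo-Anosov braid in the ball of radius $2$. Let $x$ be the product of the $\sigma_i$ with $i$ odd, and $y$ the product of those with $i$ even. Both are simple, and $xy^{-1}=x\,(y^{-1}\Delta)\,\Delta^{-1}$. Each of the sets $F(x)$, $S(y^{-1}\Delta)$, $F(\Delta y^{-1})$ and $S(x)$ consists of all odd indices. So this expression is a normal form, and $xy^{-1}$ is rigid.

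In the double cover of the disk branched at the punctures, $xy^{-1}$ lifts to a product of a positive and a negative multitwist along two multicurves that together form a filling chain. The lift is pseudo-Anosov by Penner's theorem \cite{Pe}, and hence so is $xy^{-1}$.
\end{proof}

\subsection{Other generating sets}\label{sec:other}

For every finite generating set, the proportion of rigid pseudo-Anosov braids in large balls stays bounded away from $0$. This is essentially Cumplido's argument \cite{Cu}: by the three results of \cite{Ca} quoted above, any braid becomes rigid and pseudo-Anosov when a suitable path of bounded length is appended to its normal form. Convergence, however, can fail.

\begin{prop}
For the generating set $\{\Delta,\sigma_1\sigma_2\}$ of $\B_3$, the proportion of rigid pseudo-Anosov braids in the ball of radius $l$ tends to $4/7$ along even $l$, and to $2/5$ along odd $l$.
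\end{prop}

\begin{proof}
Put $a=\Delta$ and $b=\sigma_1\sigma_2$. The element $z=a^2=b^3$ is central, and $G=\B_3/\langle z\rangle=\Z/2*\Z/3$. Reduced words in $G$ alternate $a$ and $b^{\pm1}$. For $i\geqslant1$ there are $2^{i+1}$ of them of length $2i$, and $3\cdot2^i$ of length $2i+1$.

The images of $\sigma_1$, $\sigma_1\sigma_2$, $\sigma_2$, $\sigma_2\sigma_1$ are $b^{-1}a$, $b$, $ab^{-1}$, $aba$. Two of these simple braids are left-weighted exactly when the concatenation of their images is reduced. It follows, for either parity of the infimum, that a braid is rigid exactly when its image has positive even length. By the proof of Theorem~A(ii), an exponentially small fraction of these images fail to be pseudo-Anosov.

Let $g\in G$ have a reduced word of length $m\leqslant l$ with $h$ letters $a$. Replacing some of these letters by $a^{-1}$ gives $h+1$ consecutive lifts of $g$ in the ball. Any word of length at most $l$ that represents a lift of $g$ can be shortened to one of these words in at most $l-m$ steps, each of which changes the braid by $1$ or $z^{\pm1}$. So $g$ has between $h+1$ and $h+1+2(l-m)$ lifts in the ball, that is, $l/2+O(l-m+1)$ lifts. Elements with $m>l$ have none.

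The proportion is therefore asymptotic to that of the words of even length among the reduced words of length at most $l$. The numbers of even and odd words are asymptotic to $4\cdot2^i$ and $3\cdot2^i$ for $l=2i$, and to $4\cdot2^i$ and $6\cdot2^i$ for $l=2i+1$.
\end{proof}

\end{document}
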